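\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact suppression of quantum dissociation in a weakly driven Morse oscillator, on and off resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase space barriers built by a second field reduce the dissociation of a driven Morse oscillator, but only in part, and near a two-photon resonance they fail to protect the quantum system. This work proves that, for a weak drive $\lambda\cos\omega t$, the quantum dissociation can be stopped exactly. For any Morse level, and any frequency below its one-photon threshold outside a discrete set, there is a control field that turns the level into a normalizable Floquet state. The control acts through the same dipole as the drive and contains only higher harmonics. Off resonance its size is $O(\lambda^N)$, where $N$ is the number of photons needed to dissociate. Multiphoton resonances are included, and at a two-photon resonance the size is $O(\lambda^2)$. For a pulse, the loss from the initial eigenstate can be made smaller than any inverse power of the ramp time, however long the plateau. The proof maps the driven Morse oscillator onto a driven P\"oschl-Teller problem, in which infinitely many dissociation channels can be closed at once.
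\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Morse oscillator in a periodic field has long been the standard model of infrared multiphoton dissociation\cite{walker}. Much of what is known about it is expressed in the language of classical phase space. Trajectories gain energy in the chaotic regions, and cantori slow down both the classical and the quantum transport\cite{brown}.

This picture suggests a way to keep the molecule bound. Sethi and Keshavamurthy\cite{sk} used the local control method of Huang, Chandre and Uzer\cite{huang} to rebuild broken tori, and approximated the control term by a weaker second harmonic field. Their computations show a partial reduction of the quantum dissociation off resonance. Near a two-photon resonance the barriers did not reduce it. They traced this to resonance-assisted tunneling and concluded that the resonance itself has to be perturbed (see also Ref.~\onlinecite{kesh}).

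A second line of work relies on interference. A multiphoton amplitude can be offset by the one-photon amplitude of a harmonic\cite{shb}, and two-color control of dissociation\cite{charron} and the suppression of multiphoton resonances by shaped waveforms\cite{gagnon} are well established. Interference also underlies zero-width resonances in photodissociation\cite{leclerc} and a recent Floquet realization of a bound state in the continuum\cite{guthmann}. However, a periodic field opens infinitely many channels, and closing a few of them leaves the others free to decay.

Exact Floquet bound states in the continuum are known for driven lattices\cite{longhi}, for a $\delta$ well of modulated strength\cite{cclr}, and for potentials built from nonlinear breathers\cite{msw}. For dipole coupling the rigorous results point the other way. In the class of potentials treated by Yajima\cite{yajima}, weak driving turns a level into a resonance whose width is $O(\lambda^{2N})$. Costin, Lebowitz and Stucchio\cite{cls} proved that a $\delta$ well is completely ionized by every dipole field with finitely many harmonics. They left open whether a special field with infinitely many harmonics can support a bound state (see also Ref.~\onlinecite{clst}).

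Can a weak additional dipole field, then, close every channel of the Morse oscillator? We show that it can when the drive is weak, both off and on resonance. We know of no earlier construction of this kind for the model. Keeping an embedded eigenvalue by imposing one condition per channel is a known strategy\cite{ahm,dms}. The difficulty here is that the only adjustable quantity is a function of time, and its coupling to a channel decreases exponentially with the momentum of the fragments. A direct iteration would divide by these small couplings at every step. We remove them with an integral transform. The relation between the static Morse and P\"oschl-Teller problems is classical\cite{agi}, and the version needed here carries the time-dependent field along.

Section~\ref{model} fixes the model, and section~\ref{dynamics} identifies the channels to be controlled and states the results. The control field is constructed in section~\ref{method}. Section~\ref{influence} derives its effect on the dynamics, gives its leading harmonic, and treats pulses. Section~\ref{con} discusses the limits of the results.

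\section{Model Hamiltonian}
\label{model}

We use the Morse oscillator with a linear dipole, as in Ref.~\onlinecite{sk}. Let $M$ be the reduced mass, $D_0$ the well depth and $x_0$ the range of the potential. Lengths are measured from equilibrium in units of $x_0$, and energies from the dissociation threshold in units of $\hbar^2/2Mx_0^2$. With $\hbar=1$,
\begin{equation}
H(t)=H_0-F(t)\,x,\qquad H_0=-\partial_x^2+a^2\left(e^{-2x}-2e^{-x}\right)
\label{ham}
\end{equation}
on $L^2(\mathbb R)$, where $a=x_0\sqrt{2MD_0}/\hbar>1/2$. In terms of $z=2ae^{-x}$ and $\theta=z\partial_z=-\partial_x$, we have $H_0=-\theta^2+z^2/4-az$.

The spectrum of $H_0$ consists of the continuum $[0,\infty)$, which contains no eigenvalue, and the simple levels
\begin{equation}
E_\nu=-b_\nu^2,\qquad b_\nu=a-\tfrac12-\nu>0,\qquad \nu=0,1,\dots
\end{equation}
The real normalized eigenfunctions have the form
\begin{equation}
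\chi_\nu=e^{-z/2}\sum_{j=0}^{\nu}c_j z^{b_j},\qquad c_0\neq0,
\label{chi}
\end{equation}
with coefficients $c_j$ that depend on $\nu$.

Write the real field as $F=i\dot\alpha$ with $\alpha(t)$ purely imaginary. The substitution $\psi=e^{-\alpha x}\Psi$ turns the Schr\"odinger equation into its velocity gauge form
\begin{equation}
i\partial_t\Psi=H_{\alpha(t)}\Psi,\qquad H_\alpha=H_0-2\alpha\theta-\alpha^2 .
\label{vel}
\end{equation}
Since $\theta$ has relative bound zero with respect to $H_0$, each $H_\alpha$ is self-adjoint on the domain of $H_0$. For continuous $F$ the evolution therefore exists and is unique and unitary\cite{kato}. For a periodic field of zero mean, $F=\sum_nF_ne^{-in\omega t}$, we take $\alpha_n=F_n/n\omega$ and $\alpha_0=0$.

\section{Dissociation channels and exact control}
\label{dynamics}

As in Ref.~\onlinecite{sk}, the system starts in a Morse eigenstate $\chi_\nu$, and the dissociation probability is
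\begin{equation}
P_D(t)=1-\sum_\kappa|\langle\chi_\kappa|\psi(t)\rangle|^2\le 1-|\langle\chi_\nu|\psi(t)\rangle|^2 .
\end{equation}
Fix $\nu$ and a reference frequency $\omega_0>0$. The net absorption of $n$ photons leads to the energy $e_n=E_\nu+n\omega_0$. Population can leave $\chi_\nu$ through the channels
\begin{equation}
\C=\{n\in\mathbb Z,\ n\neq0:\ e_n\in\operatorname{spec}H_0\}.
\end{equation}
This set contains all the open channels $n\ge N=\lceil|E_\nu|/\omega_0\rceil$, together with any multiphoton resonances. Let $n_*$ be the smallest $|n|$ with $n\in\C$.

We call $\omega_0$ {\it admissible} if $n_*\ge2$ and $\C$ contains no pair $\{n,-n\}$. The first condition keeps the control from simply cancelling the drive. The second is needed because a real field has one complex amplitude for each such pair. A frequency $\omega_0<|E_\nu|$ can fail to be admissible only at a one-photon resonance or at a resonance with a lower level. These frequencies form a discrete subset of $(0,|E_\nu|)$.

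Throughout, $\omega_0$ is admissible, and $C$ denotes constants that depend only on $a$, $\nu$ and $\omega_0$.

\begin{theorem}
\label{th1}
There is an $\eta>0$ with the following property. For all $|\lambda|\le\eta$ and $|\omega-\omega_0|\le\eta$ there is a real control field
\begin{equation}
u(t)=\sum_{n\in\C}\left(u_ne^{-in\omega t}+{\rm c.c.}\right),\qquad
|u_n|\le C\left(\frac{|\lambda|}{\eta}\right)^{|n|},\qquad \sup_t|u|\le C|\lambda|^{n_*},
\label{ubound}
\end{equation}
such that the Schr\"odinger equation with $F=\lambda\cos\omega t+u(t)$ has a solution $e^{-i(E_\nu+\varepsilon)t}\Phi(x,t)$. Here $\varepsilon$ is real, and $\Phi$ is $2\pi/\omega$-periodic, normalized and exponentially localized, with $\|\Phi(t)-\chi_\nu\|\le C|\lambda|$. If $\psi(0)=\chi_\nu$, then
\begin{equation}
P_D(t)\le C\lambda^2\qquad\text{for all }t.
\label{alltime}
\end{equation}
\end{theorem}

Thus the dressed level has exactly zero width. The bound in Eq.~(\ref{alltime}) reflects only the difference between the bare and the dressed state. Note also that the allowed amplitude does not shrink as $\omega$ is tuned through an admissible resonance.

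The remaining loss can be removed by switching the field on and off smoothly. Fix a smooth function $\zeta$ with $0\le\zeta\le1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. A pulse with ramp time $t_r$, plateau $t_p$ and total length $t_f=2t_r+t_p$ is defined through its vector potential:
\begin{equation}
F_d(t)=\frac{d}{dt}\left[\lambda(t)\frac{\sin\omega t}{\omega}\right],\qquad
\lambda(t)=\lambda\,\zeta\!\left(\frac{t}{t_r}\right)\zeta\!\left(\frac{t_f-t}{t_r}\right).
\label{pulse}
\end{equation}

\begin{theorem}
\label{th2}
Let $\lambda$ and $\omega$ be as in Theorem~\ref{th1}, and let $m\ge1$. For all $t_r\ge1$ and $t_p\ge0$ there is a real control $u(t)$, supported in $[0,t_f]$ and with $\sup_t|u|\le C_m|\lambda|^{n_*}$, such that under $F=F_d+u$ the state $\psi(0)=\chi_\nu$ satisfies
\begin{equation}
P_D(t_f)\le1-|\langle\chi_\nu|\psi(t_f)\rangle|^2\le C_m\,t_r^{-2m}.
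\end{equation}
The constant $C_m$ may depend on $\zeta$, but not on $\lambda$, $t_r$ or $t_p$.
\end{theorem}

\section{Control by closing every channel}
\label{method}

\subsection{Methodology}

We represent the wavefunction as a Laplace transform of a function $f(r,t)$, which is required to be holomorphic and decaying in the sector
\[
\Sigma=\{r\neq0:\ |\arg r|<\pi/4\}.
\]
As in complex scaling\cite{ac}, this excludes the waves $e^{\pm ikr}$, each of which grows in one half of $\Sigma$. In an open channel the equation for $f$ then has no freedom left to meet the boundary condition at $r=0$. One harmonic of the control supplies that freedom.

Choose $\delta>0$ such that $\delta^2<|e_n|$ whenever $e_n<0$. In particular $\delta<b_\nu<a$. Define the weight
\[
w(r)=\left(1+|r|^{-1}\right)e^{-\delta\re r}.
\]
It decreases along every ray that starts in $\Sigma$ with direction $e^{i\varphi}$, $|\varphi|\le\pi/4$. We use two Banach spaces of holomorphic functions on $\Sigma$:
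\begin{align*}
Y&=\{g:\ g\to0\text{ at infinity},\ \|g\|_Y=\sup_\Sigma|g'|/w<\infty\},\\
X&=\{f:\ f,f'\to0\text{ at infinity},\ f''\in Y,\ f'(0)=0\},\qquad \|f\|_X=\|f''\|_Y .
\end{align*}
Integration along horizontal rays gives
\begin{equation}
|g|\le C\|g\|_Y\left(1+\log_+|r|^{-1}\right)e^{-\delta\re r},\qquad
|f|+|f'|\le C\|f\|_X\,e^{-\delta\re r}.
\label{point}
\end{equation}
Since $f''$ has at most a logarithmic singularity, $f$ and $f'$ extend continuously to $r=0$.

Let $T=\tanh(r/2)$, $S=\cosh^{-2}(r/2)$ and $\Lambda=\log T$. The operator that will replace $H_\alpha$ is $h_\alpha=h+\alpha h_1+\alpha^2h_2$, where
\begin{equation}
h=-\partial_r^2-a(a-\tfrac12)S,\qquad
h_1=-2\left(\frac1{\sinh r}-T\right)\partial_r-(a-1)S,\qquad
h_2=2S-1 .
\label{hdef}
\end{equation}

\begin{lemma}
\label{maps}
The operators $1$, $\Lambda$, $h$, $h_1$ and $h_2$ are bounded from $X$ to $Y$. Multiplication by $S$ is bounded on $Y$ and compact from $X$ to $Y$.
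\end{lemma}
\begin{pf}
All coefficients are holomorphic in $\Sigma$, and $\Lambda-\log r$ is regular at the origin. The functions $S$, $\Lambda$, $1-T$ and $1/\sinh r$ decay exponentially, as do their derivatives. The product rule and Eq.~(\ref{point}) then bound every term except $f'/\sinh r$ near $r=0$. There, $f'(0)=0$ gives $|f'/r|\le C\|f\|_X(1+|\log|r||)$ and
\[
\left|\left(\frac{f'}{r}\right)'\right|=\left|\frac1{r^2}\int_0^r\xi f'''(\xi)\,d\xi\right|\le\frac{C\|f\|_X}{|r|}.
\]
On a bounded subset of $X$, the functions $f$ and $f'$ obey Eq.~(\ref{point}) and are equicontinuous up to the boundary of $\Sigma$. Since $S$ and $S'$ vanish at infinity, compactness follows from the Arzel\`a-Ascoli theorem.
\end{pf}

The transform is
\begin{equation}
(\K g)(z)=\int_0^\infty K(z,r)\cosh^{2a}(r/2)\,g(r)\,dr,\qquad K=z^ae^{-(z/2)\cosh r}.
\end{equation}

\begin{lemma}
\label{transform}
If $|g(r)|\le(1+r^{-1/2})e^{-\delta r}$ for $r>0$, then
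\begin{equation}
|\theta^j\K g|\le Cz^\delta e^{-z/4}\le Ce^{-\delta|x|},\qquad j=0,1,2,
\label{decay}
\end{equation}
and $\K g=0$ only if $g=0$. For $f\in X$ and imaginary $\alpha$,
\begin{equation}
H_\alpha\,\K[T^{2\alpha}f]=\K[T^{2\alpha}h_\alpha f].
\label{inter}
\end{equation}
\end{lemma}
\begin{pf}
With $y=z\cosh^2(r/2)\ge z$, the full kernel is $y^ae^{z/2-y}$. Its $j$th $\theta$ derivative is at most $C(1+y)^jy^ae^{-z/4}e^{-y/4}$. Moreover $e^{-\delta r}\le(z/y)^\delta$. The part $r\le1$ of the integral is therefore bounded as claimed. So is the part $r\ge1$, because there $dr\le C\,dy/y$ and $a>\delta$. Injectivity holds because $\K$ is a Laplace transform in the variable $\cosh r$.

Let primes denote $r$ derivatives, and put $\gamma=a+\alpha$. From
\[
(\theta+\alpha)K=\left(\gamma-\tfrac z2\cosh r\right)K,\qquad
K'=-\tfrac z2\sinh r\,K,\qquad
K''=\left(\tfrac{z^2}4\sinh^2r-\tfrac z2\cosh r\right)K
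\]
we obtain
\[
H_\alpha K=-(K''+pK'+\gamma^2K),\qquad p=2aT+2\alpha\coth r .
\]
Write $G=e^Qf$ with $e^Q=\cosh^{2a}(r/2)\,T^{2\alpha}$. Then $Q'=aT+2\alpha/\sinh r$, and
\[
G'-pG=e^Q\left[f'-(a+2\alpha)Tf\right].
\]
Integrating by parts twice produces the boundary term $K'G-K(G'-pG)$. It vanishes at $r=0$ because $K'(0)=f'(0)=0$, and it vanishes at infinity. Finally, using $T'=S/2$, $T/\sinh r=S/2$ and $T^2=1-S$,
\[
-(G'-pG)'-\gamma^2G=e^Q\left[-f''-2\alpha\left(\frac1{\sinh r}-T\right)f'-(a+2\alpha)(a-\tfrac12-\alpha)Sf-\alpha^2f\right].
\]
The bracket is $h_\alpha f$.
\end{pf}

Since $i\partial_tT^{2\alpha}=2F\Lambda T^{2\alpha}$, the function $\Psi=e^{-i(E_\nu+\varepsilon)t}\K[T^{2\alpha}f]$ solves Eq.~(\ref{vel}) whenever
\begin{equation}
\left(i\partial_t+E_\nu+\varepsilon-h_\alpha+2F\Lambda\right)f=0 .
\label{main}
\end{equation}
Our task is to find a periodic solution of this equation with values in $X$.

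The field-free solutions follow from the identity
\[
hS^\beta=-\beta^2S^\beta+(\beta-b_0)(\beta+a)S^{\beta+1}.
\]
It shows that $h$ acts as a triangular matrix on the span of $S^{b_0},\dots,S^{b_\kappa}$. Hence $h$ has an eigenfunction $f_\kappa$ with eigenvalue $E_\kappa$, and $f_\kappa\in X$ if $b_\kappa>\delta$. Because $f_\kappa'(0)=0$, we have $f_\kappa(0)\ne0$. By Lemma~\ref{transform}, $\K f_\kappa$ is a nonzero multiple of $\chi_\kappa$, and we normalize so that $\K f_\kappa=\chi_\kappa$.

\subsection{Solving a single channel}

A harmonic can control its channel only if the corresponding dipole matrix element is nonzero. The Morse matrix elements are known\cite{matsu}, and we include the short argument that is needed. For $E=-s^2$ in the spectrum of $H_0$, let $\phi_E=z^{-1/2}W_{a,s}(z)$, where $W$ is the Whittaker function and $s$ is imaginary, zero, or one of the $b_\kappa$. This real solution of $H_0\phi_E=E\phi_E$ is $O(1+|x|)$, as is its derivative. It is proportional to $\chi_\kappa$ when $s=b_\kappa$.

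\begin{lemma}
\label{dipole}
For every $E\in\operatorname{spec}H_0$ other than $E_\nu$,
\[
(E-E_\nu)\langle\phi_E|x|\chi_\nu\rangle=2\langle\phi_E|\theta\chi_\nu\rangle\neq0 .
\]
\end{lemma}
\begin{pf}
The equality follows from $[H_0,x]=2\theta$. For $\beta>|\re s|$, formula 7.621.11 of Ref.~\onlinecite{gr} reads
\[
\int_0^\infty e^{-z/2}z^\beta\phi_E\,\frac{dz}z=\frac{\Gamma(\beta+s)\Gamma(\beta-s)}{\Gamma(\beta+\frac12-a)} .
\]
If $E>E_\nu$, this applies at $\beta=b_0,\dots,b_\nu$, and it vanishes there because the denominator has a pole. By Eq.~(\ref{chi}), the only other power in $e^{z/2}\theta\chi_\nu$ is $-\frac12c_0z^{a+1/2}$. Hence
\[
\langle\phi_E|\theta\chi_\nu\rangle=-\tfrac12c_0\,\Gamma(a+\tfrac12+s)\,\Gamma(a+\tfrac12-s)\neq0 .
\]
If $E<E_\nu$, exchange the two levels and use the antisymmetry of $\theta$.
\end{pf}

Next we need estimates that are uniform in the energy. We first drop the potential in $h$.

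\begin{lemma}
\label{free}
Consider $E+\partial_r^2$ as an operator from $X$ to $Y$.

(a) If $E<-\delta^2$, it is bijective.

(b) If $E=k^2\ge0$, it is injective, and its range is the kernel of the nonzero bounded functional
\[
\ell_k(g)=\int_0^\infty\frac{\sin k\xi}{k}\,g'(\xi)\,d\xi ,
\]
where $\sin(k\xi)/k$ means $\xi$ at $k=0$. For $k\ge1$ we have $|\ell_k(g)|\le C\|g\|_Y/k$.

In both cases, for large $|E|$, a solution of $(E+\partial_r^2)f=g$ obeys
\begin{equation}
\|f\|_X+|E|\,\|f\|_Y\le C\|g\|_Y .
\label{gain}
\end{equation}
\end{lemma}
\begin{pf}
Let $\|g\|_Y=1$. The derivative $v=f'$ must solve $v''+Ev=g'$ with $v(0)=0$. Conversely, a solution with $|v|\le{\rm const}\cdot w$ and $v(0)=0$ gives $f=-\int_r^\infty v\in X$. Since $v''=g'-Ev$, Eq.~(\ref{gain}) follows once we have $|v|\le Cw/|E|$.

(a) Let $E=-s^2$ with $s>\delta$. The only decaying solution with $v(0)=0$ is
\[
v(r)=-\frac1s\left[e^{-sr}\int_0^r\sinh(s\xi)\,g'(\xi)\,d\xi+\sinh(sr)\int_r^\infty e^{-s\xi}g'(\xi)\,d\xi\right],
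\]
where we integrate along the ray through $r$. Put $R=|r|$ and $c=\cos\arg r\ge2^{-1/2}$. The inequality $|\sinh s\xi|\le\min(1,s|\xi|)\,e^{s\re\xi}$ gives
\[
|v(r)|\le\frac{e^{-\delta\re r}}{s}\left[\int_0^Re^{-c(s-\delta)(R-R')}\min(1,sR')\left(1+\frac1{R'}\right)dR'+\frac{1+1/R}{cs}\right].
\]
The range $R'\ge R/2$ contributes at most $C(1+1/R)/(s-\delta)$ to the integral. On the range $R'\le R/2$ we use $\min(1,sR')(1+1/R')\le1+s$, and the contribution is at most
\[
C\,\frac{1+s}{s-\delta}\,e^{-c(s-\delta)R/2}\le\frac{C(1+s)}{(s-\delta)^2R}.
\]
Thus $|v|/w$ is bounded, and it is $O(s^{-2})$ for large $s$.

(b) No homogeneous solution decays on the real axis, so there is at most one decaying $v$. For $k>0$ it is
\[
v=\frac{I_+-I_-}{2ik},\qquad v'=-\frac{I_++I_-}{2},\qquad
I_\pm(r)=\int_r^{r+\infty e^{\pm i\pi/4}}e^{\pm ik(\xi-r)}g'(\xi)\,d\xi .
\]
Both rays stay in $\Sigma$. Along them $w$ decreases and the exponential has modulus $e^{-k|\xi-r|/\sqrt2}$. Hence
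\[
|v|\le\sqrt2\,w/k^2,\qquad|v'|\le\sqrt2\,w/k,\qquad|v''|\le3w .
\]
For $k=0$, take $v=\int_r^\infty(\xi-r)g'(\xi)\,d\xi$ along a horizontal ray, which gives $|v|\le Cw$. In either case the bound on $v''$ shows that $v$ has a limit at $r=0$.

For real $r$ the rays can be rotated onto the real axis, and we find $v(0)=\ell_k(g)$. So $g$ is in the range exactly when $\ell_k(g)=0$. The choice $g=(E+\partial_r^2)e^{-(1+\delta)r}$ shows that $\ell_k\ne0$. Finally,
\[
v(0)=v(1/k)-\frac{v'(1/k)}{k}+\int_0^{1/k}\xi v''(\xi)\,d\xi ,
\]
and for $k\ge1$ each term is at most $C/k$.
\end{pf}

Now linearize Eq.~(\ref{main}) about $f=f_\nu$, $F=0$, $\varepsilon=0$, with $\omega=\omega_0$. The harmonic $F_n$ contributes $-F_nB_n$ to channel $n$, and $\varepsilon$ contributes $-\varepsilon B_0$ to channel $0$, where
\begin{equation}
B_n=\frac{h_1f_\nu}{n\omega_0}-2\Lambda f_\nu\quad(n\ne0),\qquad B_0=-f_\nu .
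\end{equation}
These functions are bounded in $Y$ uniformly in $n$. Let $X_n=\{f\in X:f(0)=0\}$ if $e_n$ is an eigenvalue of $H_0$, and let $X_n=X$ otherwise. Define
\begin{equation}
L_nf=(e_n-h)f\quad(n\notin\C\cup\{0\}),\qquad
L_n(f,c)=(e_n-h)f-cB_n\quad(n\in\C\cup\{0\}),
\end{equation}
acting on $X_n$ and on $X_n\times\mathbb C$ respectively.

\begin{lemma}
\label{channel}
Each $L_n$ is a bijection onto $Y$. The preimage of $g$ satisfies
\begin{equation}
\|f\|_X+|n|\,\|f\|_Y+|c|\le C\|g\|_Y
\label{uniform}
\end{equation}
with $C$ independent of $n$, the term $|c|$ being omitted where there is no $c$.
\end{lemma}
\begin{pf}
By Lemmas~\ref{maps} and \ref{free}, $e_n-h:X\to Y$ is a Fredholm operator. Its index is $0$ if $e_n<0$ and $-1$ if $e_n\ge0$. Adding the unknown $c$ raises the index by one, and imposing $f(0)=0$ lowers it by one. Every $L_n$ therefore has index zero, and it suffices to prove injectivity.

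Suppose that $(e_n-h)f=cB_n$ with $n\in\C$. Differentiating Eq.~(\ref{inter}) for $f_\nu$ at $\alpha=0$ gives
\[
\K[h_1f_\nu]=2(H_0-E_\nu)\K[\Lambda f_\nu]-2\theta\chi_\nu .
\]
Applying $\K$ to the equation for $f$, we obtain
\[
(e_n-H_0)\K f=\frac{2c}{n\omega_0}\Big[(H_0-e_n)\K[\Lambda f_\nu]-\theta\chi_\nu\Big].
\]
Pair this with $\phi_{e_n}$. By Eq.~(\ref{decay}) there are no boundary terms, so $c\langle\phi_{e_n}|\theta\chi_\nu\rangle=0$. Lemma~\ref{dipole} gives $c=0$. For $n=0$ we have $\K B_0=-\chi_\nu$, and pairing with $\chi_\nu$ again gives $c=0$.

In all cases, then, $\K f$ is a square-integrable solution with energy $e_n$. If $e_n$ is not an eigenvalue, $f=0$. If $e_n=E_\kappa$, then $f$ is a multiple of $f_\kappa$, and $f(0)=0$ forces $f=0$. This proves bijectivity, and with it Eq.~(\ref{uniform}) for any finite set of $n$.

For $n\to-\infty$, Eq.~(\ref{gain}) shows that the potential term is a perturbation of relative size $O(1/|n|)$. For $n\to+\infty$, put $k^2=e_n$ and first solve
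\[
(k^2+\partial_r^2)f+2c\Lambda f_\nu=g .
\]
The function $(\Lambda f_\nu)'-f_\nu(0)e^{-r}/r$ is integrable on $(0,\infty)$, and $\int_0^\infty e^{-\xi}\sin(k\xi)\,d\xi/\xi=\arctan k$. The Riemann-Lebesgue lemma therefore gives
\begin{equation}
\lim_{k\to\infty}k\,\ell_k(\Lambda f_\nu)=\frac\pi2f_\nu(0)\neq0 .
\label{key}
\end{equation}
By Lemma~\ref{free}, the solution has $c=\ell_k(g)/[2\ell_k(\Lambda f_\nu)]$ with $|c|\le C\|g\|_Y$, and $f$ obeys Eq.~(\ref{gain}). The omitted terms are $a(a-\frac12)Sf-c\,h_1f_\nu/n\omega_0$, and their $Y$ norm is at most $C\|g\|_Y/n$. A Neumann series gives Eq.~(\ref{uniform}) for large $|n|$ of either sign.
\end{pf}

Equation~(\ref{key}) is the purpose of the transform. In the new representation the control couples to a channel with strength of order $1/k$, and by Lemma~\ref{free} no source in $Y$ couples more strongly.

\subsection{Constructing the control term}
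\label{fixed}

Set $F=\lambda\cos\omega t+u$ and $f=f_\nu+\tilde f$, with $\tilde f=\sum_n\tilde f_ne^{-in\omega t}$ and $\tilde f_n\in X_n$. The coefficients $u_n$ are free complex numbers for $n\in\C$. They satisfy $u_{-n}=\overline{u_n}$ and vanish outside $\C\cup(-\C)$. For the moment $\varepsilon$ is allowed to be complex. For any $\rho\ge1$, the triples $U=(\tilde f,u,\varepsilon)$ form a real Banach space with the norm
\[
\|U\|_\rho=|\varepsilon|+\sum_n\rho^{|n|}\left(\|\tilde f_n\|_X+|n|\,\|\tilde f_n\|_Y+|u_n|\right).
\]
Sources are measured by $\|g\|_\rho=\sum_n\rho^{|n|}\|g_n\|_Y$.

Write the left side of Eq.~(\ref{main}) as $\G(U,\lambda,\omega)=LU+R(U,\lambda,\omega)$, where
\[
(LU)_0=L_0(\tilde f_0,\varepsilon),\qquad (LU)_n=(e_n-h)\tilde f_n-u_nB_n\quad(n\neq0).
\]
To solve $LU=g$, first apply Lemma~\ref{channel} in the channels $n\in\C\cup\{0\}$. This determines $\varepsilon$ and $u$, with no conflict because $\C$ contains no pair $\{n,-n\}$. Then solve the other channels with the known sources $g_n+u_nB_n$. The weights are even in $n$, so $L^{-1}$ is bounded independently of $\rho$.

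The remainder $R$ is a cubic polynomial in $U$ and $\lambda$. It consists of
\begin{itemize}
\item[(i)] a term proportional to $\lambda$ alone;
\item[(ii)] terms linear in $U$ with a factor $O(\omega-\omega_0)$;
\item[(iii)] products of at least two of $\lambda\cos\omega t$, $u$, $\varepsilon$ and $\tilde f$.
\end{itemize}
The drive has weighted norm $\rho|\lambda|$, and products obey $\rho^{|n+n'|}\le\rho^{|n|}\rho^{|n'|}$. Suppose that $\rho|\lambda|\le\eta$, $|\omega-\omega_0|\le\eta$ and $\|U\|_\rho\le1$, with $\eta<\min(1,\omega_0/2)$. Lemma~\ref{maps} then gives
\[
\|R\|_\rho\le C\left(\rho|\lambda|+\eta\|U\|_\rho+\|U\|_\rho^2\right),\qquad
\|D_UR\|\le C\left(\eta+\|U\|_\rho\right),
\]
with constants independent of $\rho$.

Consequently there are $C_1$ and $\eta>0$, both independent of $\rho$, such that $U\mapsto-L^{-1}R$ maps the ball $\|U\|_\rho\le C_1\eta$ into itself with Lipschitz constant at most $1/2$. Its fixed point solves Eq.~(\ref{main}) and obeys
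\begin{equation}
\|U\|_\rho\le C_1\rho|\lambda|\qquad(1\le\rho\le\eta/|\lambda|).
\label{sol}
\end{equation}
The ball for any $\rho$ lies inside the ball for $\rho=1$, so by uniqueness the fixed point does not depend on $\rho$. Taking $\rho=\eta/|\lambda|$ gives $\sum_n(\eta/|\lambda|)^{|n|}|u_n|\le C_1\eta$, which implies Eq.~(\ref{ubound}). The iteration starting from $U=0$ converges geometrically to the control field.

\section{Effect of the control field on the dissociation}
\label{influence}

\subsection{Continuous driving}

We complete the proof of Theorem~\ref{th1}. By Eq.~(\ref{sol}), $f$ is continuous in $t$ with values in $X$, and continuously differentiable with values in $Y$. Lemma~\ref{transform} shows that $\K[T^{2\alpha}f]$ lies in the domain of $H_0$ and is continuously differentiable in $L^2$. Therefore
\begin{equation}
\Phi=e^{-\alpha x}\K[T^{2\alpha}f]
\label{Phi}
\end{equation}
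is periodic, satisfies $|\Phi|\le Ce^{-\delta|x|}$, and gives a solution $e^{-i(E_\nu+\varepsilon)t}\Phi$ of the Schr\"odinger equation.

Use Eq.~(\ref{sol}) with $\rho=1$, together with $|T^{2\alpha}-1|\le2|\alpha\Lambda|$ and $|e^{-\alpha x}-1|\le|\alpha x|$. This yields $\|\Phi(t)-\chi_\nu\|\le C|\lambda|$, so $\Phi\neq0$ for small $\eta$. The evolution is unitary and $\Phi$ is periodic, so $\varepsilon$ must be real. The norm of $\Phi$ is then constant, and a factor $1+O(\lambda)$ normalizes it.

If $\psi(0)=\chi_\nu$, unitarity gives
\[
\|\psi(t)-e^{-i(E_\nu+\varepsilon)t}\Phi(t)\|=\|\chi_\nu-\Phi(0)\|\le C|\lambda|
\]
for all $t$. The component of $\psi(t)$ orthogonal to $\chi_\nu$ is thus $O(\lambda)$ uniformly in time. This is Eq.~(\ref{alltime}), and Theorem~\ref{th1} is proved.

Two consequences are worth noting. First, the control may be truncated. If the harmonics with $|n|>n_1$ are dropped, $\Phi$ solves the resulting equation up to an error of norm $C(|\lambda|/\eta)^{n_1+1}$. Duhamel's formula then gives
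\[
P_D(t)^{1/2}\le C|\lambda|+C|t|\,(|\lambda|/\eta)^{n_1+1}.
\]

Second, the control does not harm the classical dynamics. The total field is analytic and $O(\lambda)$, and the Morse frequency is strictly monotonic in the action. For small $\lambda$, Moser's twist theorem\cite{moser} therefore provides an invariant torus between the energy $E_\nu$ and the separatrix. The classical dissociation probability is zero with or without the control. What the control removes is the quantum leakage through an intact barrier.

\subsection{Off-resonant and on-resonant laser fields}

The leading harmonic of the control has a simple form. Let $\omega=\omega_0$, suppose that $n=n_*$ belongs to $\C$, and write $G_j=(H_0-e_j)^{-1}$ for $0<j<n$. Then
\begin{equation}
u_n=-\left(\frac\lambda2\right)^{n}
\frac{\langle\phi_{e_n}|\,xG_{n-1}x\cdots G_1x\,|\chi_\nu\rangle}{\langle\phi_{e_n}|x|\chi_\nu\rangle}+O(\lambda^{n+1}).
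\label{lead}
\end{equation}

To derive this, expand the two exponentials $e^{-\alpha x}$ and $T^{2\alpha}$ in Eq.~(\ref{Phi}), and use Eq.~(\ref{sol}) with $\rho=\eta/|\lambda|$. For small $\eta$, Lemma~\ref{transform} gives
\[
\sum_j\rho^{|j|}|\Phi_j|\le e^{C\eta|x|}\,\K\Big[T^{-C\eta}\sum_j\rho^{|j|}|f_j|\Big]\le Ce^{-\delta|x|/2},
\]
where $\Phi_j$ and $f_j$ now denote Fourier coefficients. Hence $\Phi_j=O(\lambda^{|j|})$ in an exponentially weighted norm. In the same way $\Phi_0=\chi_\nu+O(\lambda)$, and also $\varepsilon=O(\lambda)$. The coefficients satisfy
\[
(H_0-e_j-\varepsilon)\Phi_j=x\sum_lF_l\Phi_{j-l}.
\]
A resolvent at an energy outside the spectrum preserves sufficiently weak exponential weights\cite{ct}. For $0<j<n$ we thus have $\Phi_j=(\lambda/2)G_jx\Phi_{j-1}+O(\lambda^{j+1})$. Pairing the equation for $j=n$ with $\phi_{e_n}$ gives Eq.~(\ref{lead}).

Equation~(\ref{lead}) is the familiar condition for destructive interference between the $n$-photon and one-photon pathways\cite{shb}. Theorem~\ref{th1} shows that it is the first term of a convergent construction that cancels every pathway.

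As an illustration, take the HF parameters of Ref.~\onlinecite{sk}. They give $a\approx23.87$ and an energy unit of $3.950\times10^{-4}$ a.u., and the level studied there has $E_{10}\approx-178.7$. The off-resonant frequency $0.0129$ a.u. corresponds to $\omega_0\approx32.66$. Comparing the $e_n$ with the levels gives $\C=\{6,7,\dots\}$. This frequency is admissible, and the control is $O(\lambda^6)$.

The on-resonant case of Ref.~\onlinecite{sk} lies close to $\omega_0=(E_{14}-E_{10})/2\approx45.47$, or $0.01796$ a.u. Here $\C=\{2,4,5,\dots\}$, so this frequency is admissible too. Equation~(\ref{lead}) becomes
\begin{equation}
u(t)=\lambda_2\cos2\omega t+O(\lambda^3),\qquad
\lambda_2=-\frac{\lambda^2}2\,
\frac{\langle\chi_{14}|x(H_0-E_{10}-\omega)^{-1}x|\chi_{10}\rangle}{\langle\chi_{14}|x|\chi_{10}\rangle}.
\label{two}
\end{equation}
The second harmonic cancels the coupling between the two resonant levels, and the harmonics $n\ge4$ close the continuum. For weak fields this supports the conclusion of Ref.~\onlinecite{sk} that the control should act on the resonance itself. It also fixes the amplitude and phase that achieve this.

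\subsection{Can the protected state be reached with a pulse?}

The quasienergy of $\Phi$ is embedded in a continuum, so there is no gap to make the switching adiabatic. However, the invertibility of $L$ can take the place of a gap in the usual superadiabatic expansion\cite{nenciu}. This proves Theorem~\ref{th2}, as follows.

Let $\lambda\neq0$, fix $\rho=\eta/|\lambda|$, and let $U$ depend on the slow time $\tau=t/t_r$. Define $\alpha$ at each $\tau$ as before, using the envelope $\lambda(t)$ as the drive amplitude. The physical field $i\,d\alpha/dt$ is real. It is the sum of the pulse $F_d$ of Eq.~(\ref{pulse}) and the control
\begin{equation}
\sum_{n\in\C\cup(-\C)}\left(u_n+\frac{i\,\partial_\tau u_n}{n\omega t_r}\right)e^{-in\omega t}.
\label{upulse}
\end{equation}
The function
\[
\psi_{\rm app}=\exp\left[-i\int_0^t(E_\nu+\varepsilon)\,dt'\right]e^{-\alpha x}\,\K[T^{2\alpha}f]
\]
would solve the Schr\"odinger equation exactly if
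\begin{equation}
\G(U,\lambda(t),\omega)+\frac i{t_r}\left[\partial_\tau f+2(\partial_\tau\alpha)\Lambda f\right]=0 .
\label{slow}
\end{equation}

Insert $U=\sum_{j=0}^mt_r^{-j}U^{(j)}(\tau)$, where $U^{(0)}$ is the fixed point of section~\ref{fixed} at the instantaneous amplitude. At that point $D_U\G=L(1+L^{-1}D_UR)$ has an inverse of norm at most $2\|L^{-1}\|$. By the implicit function theorem, $U^{(0)}$ is a smooth function of $\rho\lambda(t)\in[-\eta,\eta]$, with derivatives bounded independently of $\rho$.

At order $t_r^{-j}$, Eq.~(\ref{slow}) reads $D_U\G\,U^{(j)}=g^{(j)}$. The source $g^{(j)}$ is a polynomial in the envelope, the lower orders and their first $\tau$ derivatives. Each of its terms contains either a $\tau$ derivative or a factor $U^{(l)}$ with $l\ge1$. By induction, for $j\geq1$ the term $U^{(j)}$ exists, vanishes outside the two ramps, and is bounded in $\|\cdot\|_\rho$ together with each of its derivatives. In particular the control in Eq.~(\ref{upulse}) is at most $C_m\rho^{-n_*}$, which is the required bound.

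With this choice the left side of Eq.~(\ref{slow}) is $O(t_r^{-m-1})$ in $Y$ on the ramps, and it is zero elsewhere. Since $\varepsilon^{(0)}$ is real, $\operatorname{Im}\varepsilon$ is $O(1/t_r)$ on the ramps and zero elsewhere. The exponential prefactor in $\psi_{\rm app}$ is therefore bounded. By Lemma~\ref{transform}, $\psi_{\rm app}$ solves the Schr\"odinger equation with an $L^2$ error of $O(t_r^{-m-1})$, present for a total time $2t_r$. Duhamel's formula gives
\[
\|\psi(t)-\psi_{\rm app}(t)\|\le C_mt_r^{-m}\qquad(0\le t\le t_f).
\]
No error accumulates on the plateau. At both ends of the pulse $U=0$ and $\alpha=0$, so $\psi_{\rm app}(0)=\chi_\nu$ and $\psi_{\rm app}(t_f)$ is a multiple of $\chi_\nu$. Theorem~\ref{th2} follows.

\section{Conclusions}
\label{con}

For weak driving, the quantum dissociation of a Morse level can be stopped exactly by a much weaker field acting through the same dipole. One harmonic is assigned to each open or resonant channel, and the same construction works on and off resonance. The dressed level does not decay at all, and a smooth pulse returns the molecule to its initial level with a loss that is bounded independently of the length of the plateau. The construction also shows that a dipole field with infinitely many harmonics at its disposal can support a Floquet bound state. The corresponding question for the $\delta$ well\cite{cls} is not settled here.

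The results have several limits. First, the threshold $\eta$ has not been computed. We do not claim that it reaches the intensity of about $30$ TW/cm$^2$ used in Ref.~\onlinecite{sk}, where much of the classical phase space is chaotic. Following the solution to such amplitudes is the main open problem. Second, the control is tailored to one level, and nothing is asserted about the others. Third, one-photon resonances are excluded, as are resonances with a lower level that compete with another channel for the same harmonic. Finally, the transform relies on the Morse potential and the linear dipole. Other potentials or dipole functions will need a different way of handling the exponentially small couplings.

\end{document}
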